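\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{note}{Remarks}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[An elementary construction of radial Dunkl processes]{Radial Dunkl Processes: an elementary proof of strong existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The radial Dunkl process with strictly positive multiplicities is known to be the unique strong solution, for all times, of an SDE with singular drift. We give a short proof of existence and uniqueness for this SDE, valid for every root system and every starting point in the closed Weyl chamber. Near the origin we replace $1/u$ by a tangent line. One application of It\^o's formula then bounds the regularized drifts in $L^{1+\eta}$ for an explicit $\eta>0$. This bound gives both the convergence of the regularized solutions and the equation for their limit, so no boundary term ever appears. The proof uses no multivalued SDEs, local times, Dirichlet forms or weak solutions. The last section carries it over to the Weyl alcove.
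\end{abstract}

\maketitle

\section{Preliminaries}
We first fix the notation; background on root systems and on Dunkl theory can be found in \cite{Hum} and \cite{Ros}. Let $(V,\la\,,\ra)$ be a Euclidean space of dimension $m$. For $\alpha\neq0$, let
\begin{equation*}
\sigma_\alpha(x)=x-2\frac{\la\alpha,x\ra}{|\alpha|^2}\,\alpha,\qquad x\in V.
\end{equation*}
A \emph{root system} is a nonempty finite set $R\subset V\setminus\{0\}$ which is stable under $\sigma_\alpha$ for each $\alpha\in R$. It is \emph{reduced} when $\pm\alpha$ are the only roots proportional to a root $\alpha$. A linear form which vanishes on no root selects a \emph{positive subsystem} $R_+$, made of the roots on which it is positive. In particular, a root which is a positive combination of positive roots is itself positive. The \emph{positive Weyl chamber} is
\begin{equation*}
C=\{x\in V:\ \la\alpha,x\ra>0\ \text{ for all }\alpha\in R_+\}.
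\end{equation*}
Given multiplicities $k(\alpha)>0$, we set
\begin{equation*}
\gamma=\sum_{\alpha\in R_+}k(\alpha),\qquad \kappa=\min_{\alpha\in R_+}k(\alpha),\qquad
b(x)=\sum_{\alpha\in R_+}\frac{k(\alpha)}{\la\alpha,x\ra}\,\alpha\quad(x\in C).
\end{equation*}
When $R$ is reduced and $k$ is invariant under the group $W$ generated by the $\sigma_\alpha$, the operator $\mathscr{L}=\frac12\Delta+\la b,\nabla\ra$ with Neumann boundary conditions generates the \emph{radial Dunkl process} in $\overline C$.

Two examples should be kept in mind. For $R=\{\pm1\}$ one gets the Bessel process of dimension $2k+1$, with equation $dX_t=dB_t+k\,dt/X_t$. For $R=A_{m-1}=\{e_i-e_j:\ i\ne j\}$ one gets Dyson's particle system
\begin{equation*}
dX^i_t=dB^i_t+k\sum_{j\neq i}\frac{dt}{X^i_t-X^j_t},\qquad 1\le i\le m.
\end{equation*}
In both cases the process reaches $\partial C$ when $k<1/2$. The difficulty is to solve the equation beyond that time, with no reflection term added.

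Demni \cite[Theorem 1]{Dem} proved that this can be done, in a unique way, for every reduced root system and every $k>0$; see also \cite{Dem2}. His argument extends the one that C\'epa and L\'epingle gave for $A_{m-1}$ (\cite{CL97}, \cite{CL01}). C\'epa's theory of multivalued SDEs \cite{Cep} supplies a solution with an additional boundary term, and that term is then shown to vanish by means of local times, Tanaka's formula and a study of the normal vectors to $C$. L\'epingle \cite{Lep} starts from the same theory to treat convex polyhedra. Independently of Demni, Schapira \cite{Sch} derived the equation from the heat kernel and the theory of Dirichlet forms, while Chybiryakov \cite{Chy} derived it from the Dunkl process, up to the hitting time of $\partial C$. More recently, Ma{\l}ecki \cite{Mal}, building on \cite{GM}, treated far more general coefficients for the classical root systems. He constructs a weak solution in invariant polynomial coordinates, excludes multiple collisions and applies the Yamada--Watanabe theorem. Finally, there is an elementary proof when $k\geq1/2$: one truncates the drift and shows, with a logarithmic Lyapunov function, that the walls are never reached (\cite{RS}, \cite[Lemma 4.3.3]{AGZ}, \cite{DNT}).

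The proof below is as elementary as this last one, but it covers all $k>0$. Instead of keeping the process away from the walls, we show that the drift is integrable to a power larger than $1$. In rank one, the reason is the identity
\begin{equation*}
\mathscr{L}\Big(\frac{x^{1-\eta}}{1-\eta}\Big)=\Big(k-\frac\eta2\Big)\frac1{x^{1+\eta}},\qquad 0<\eta<1,
\end{equation*}
whose right-hand side is positive for small $\eta$, however small $k$ may be. In higher rank we sum this test function over $R_+$. Cross terms of the wrong sign appear, but a reflection matches each of them with a term of the right sign, at a cost proportional to $\eta$. The only tools needed from stochastic calculus are It\^o's formula and the solvability of equations with Lipschitz drift.

Several ingredients are borrowed. Uniqueness by monotonicity is the standard argument (see \cite{Sch}), and monotone Lipschitz approximations also underlie \cite{Cep}. Fournier and Jourdain \cite{FJ} control the singular drift of Keller--Segel particles by applying It\^o's formula to fractional powers of their distances. The matching of a root with its mirror image is used, for a simple reflection, in Demni's study of hitting times \cite[Proposition 1]{Dem}. What is new, as far as we know, is the inequality of Lemma \ref{key}, which holds on the whole of $V$ uniformly in the regularization, and the resulting proof. Section 2 contains this proof. Section 3 adapts it to the alcove-valued equation of \cite[Section 6]{Dem}.

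\section{The Weyl chamber: strong existence and uniqueness}
Let $B$ be a Brownian motion in $V$, started at $0$, with respect to a filtration $(\mathscr{F}_t)$ satisfying the usual conditions, and let $X_0$ be $\mathscr{F}_0$-measurable. A \emph{solution} of equation \eqref{DE} below is a continuous adapted $\overline C$-valued process such that, almost surely, $X_t\in C$ for almost every $t$, the drift is locally integrable in time, and the equation holds in integral form. It is \emph{strong} if it is adapted to the completed filtration generated by $X_0$ and $B$.

\begin{teo}\label{main}
Let $R$ be a root system, assume $k(\alpha)>0$ for every $\alpha\in R_+$, and put $\Phi(x)=-\sum_{\alpha\in R_+}k(\alpha)\ln\la\alpha,x\ra$ for $x\in C$. Then
\begin{equation}\label{DE}
dX_t=dB_t-\nabla\Phi(X_t)\,dt,\qquad X_0\in\overline C,
\end{equation}
has a strong solution defined for all $t\ge0$, and any two solutions with the same $X_0$ and $B$ are indistinguishable.
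\end{teo}

\noindent{\it Proof}: We have $-\nabla\Phi=b$. Since $u\mapsto1/u$ decreases on $(0,\infty)$,
\begin{equation}\label{mono}
\la x-y,b(x)-b(y)\ra\le0
\end{equation}
for $x,y\in C$. The difference of two solutions $X,Y$ is absolutely continuous, so
$|X_t-Y_t|^2=2\int_0^t\la X_s-Y_s,b(X_s)-b(Y_s)\ra\,ds\le0$. This proves uniqueness.

For existence, we continue $1/u$ to the left of $1/n$ by its tangent line:
\begin{equation*}
f_n(u)=\begin{cases}1/u,&u\ge1/n,\\ 2n-n^2u,&u\le1/n,\end{cases}
\qquad\quad
b_n(x)=\sum_{\alpha\in R_+}k(\alpha)f_n(\la\alpha,x\ra)\,\alpha .
\end{equation*}
The function $f_n$ is positive, decreasing, Lipschitz and $C^1$ on $\re$. It is nondecreasing in $n$ and satisfies
\begin{equation}\label{fn}
uf_n(u)\le1,\qquad -f_n'(u)\le f_n(u)^2,\qquad u\in\re.
\end{equation}
Thus $b_n$ is Lipschitz and satisfies \eqref{mono} on all of $V$. Picard iteration, performed path by path, gives a $V$-valued strong solution of
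\begin{equation}\label{DEn}
X^n_t=X_0+B_t+\int_0^tb_n(X^n_s)\,ds,\qquad t\geq 0.
\end{equation}
We shall prove that $X^{2^j}$ converges almost surely to a solution of \eqref{DE}. By conditioning on the events $\{|X_0|\le r\}\in\mathscr{F}_0$, we may assume that $X_0$ is bounded. The letter $K$ stands for finite constants which do not depend on the regularization. Fix
\begin{equation*}
\eta=\frac{\kappa}{4\gamma+1}\in(0,1),
\end{equation*}
let $\mathscr{L}_n=\frac12\Delta+\la b_n,\nabla\ra$, and define on $V$
\begin{equation*}
\Psi_n(x)=\sum_{\alpha\in R_+}\int_0^{\la\alpha,x\ra}f_n(u)^\eta\,du,\qquad
S_n(x)=\sum_{\alpha\in R_+}|\alpha|^2f_n(\la\alpha,x\ra)^{1+\eta}.
\end{equation*}

\begin{lem}\label{key}
For every $n\geq1$, one has $\mathscr{L}_n\Psi_n\ge\frac\kappa2S_n$ on $V$.
\end{lem}

\noindent{\it Proof}: Write $g=f_n^\eta$ and $u_\alpha=\la\alpha,x\ra$. By \eqref{fn}, $0\le-g'\le\eta f_n^{1+\eta}$. This gives $\Delta\Psi_n\ge-\eta S_n$ and, because $f_n$ decreases,
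\begin{equation}\label{slow}
g(u)-g(u+h)\le\eta\,h^+f_n(u)^{1+\eta},\qquad u,h\in\re,
\end{equation}
where $h^+=\max(h,0)$. Now fix $\beta\in R_+$. In the sum
\begin{equation*}
\la\beta,\nabla\Psi_n\ra=\sum_{\alpha\in R_+}\la\alpha,\beta\ra\,g(u_\alpha),
\end{equation*}
the negative terms are those indexed by $N=\{\alpha\in R_+:\la\alpha,\beta\ra<0\}$. For $\alpha\in N$, the root
\begin{equation*}
\sigma_\beta(\alpha)=\alpha+c_\alpha\beta,\qquad c_\alpha=2|\la\alpha,\beta\ra|/|\beta|^2,
\end{equation*}
is positive, its inner product with $\beta$ is $|\la\alpha,\beta\ra|$, and it differs from $\beta$ since $\alpha\neq-\beta$. So $\{\beta\}$, $N$ and $\sigma_\beta(N)$ are disjoint subsets of $R_+$. Dropping the other terms, which are nonnegative, we get
\begin{align*}
\la\beta,\nabla\Psi_n\ra
&\ge|\beta|^2g(u_\beta)-\sum_{\alpha\in N}|\la\alpha,\beta\ra|\,\big[g(u_\alpha)-g(u_\alpha+c_\alpha u_\beta)\big]\\
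&\ge|\beta|^2g(u_\beta)-2\eta\,u_\beta^+S_n,
\end{align*}
by \eqref{slow} and $c_\alpha|\la\alpha,\beta\ra|\le2|\alpha|^2$. Multiply by $k(\beta)f_n(u_\beta)$, use $u_\beta^+f_n(u_\beta)\le1$, and sum over $\beta$. The result is $\la b_n,\nabla\Psi_n\ra\ge(\kappa-2\gamma\eta)S_n$. Hence
$\mathscr{L}_n\Psi_n\ge(\kappa-2\gamma\eta-\eta/2)S_n=\frac\kappa2S_n$. $\hfill\blacksquare$

\begin{lem}\label{bound}
For every $T>0$, $\displaystyle\ \sup_n\,\E\int_0^TS_n(X^n_t)\,dt<\infty$.
\end{lem}

\noindent{\it Proof}: Consider the $C^2$ function $H_n(x)=|x|^2-\Psi_n(x)$. On $\overline C$ we have $H_n(x)\le|x|^2$. Since $f_n>0$ everywhere and $f_n(u)\le1/u$ for $u>0$, we have $\Psi_n(x)\le K|x|^{1-\eta}$, so $H_n\ge-K$ on $V$. Also $\la x,b_n(x)\ra\le\gamma$ by \eqref{fn}, so Lemma \ref{key} gives $\mathscr{L}_nH_n\le m+2\gamma-\frac\kappa2S_n$. By It\^o's formula,
\begin{equation*}
\frac\kappa2\int_0^TS_n(X^n_t)\,dt\le K+|X_0|^2+(m+2\gamma)T+\int_0^T\la\nabla H_n(X^n_t),dB_t\ra .
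\end{equation*}
For fixed $n$, both $b_n$ and $\nabla H_n$ grow at most linearly. Hence the stochastic integral is square integrable with mean zero, and it remains to take expectations. $\hfill\blacksquare$

\medskip
We can now finish the proof of the Theorem. Let $l\ge n$. The functions $f_l$ and $f_n$ differ only on $(-\infty,1/n)$, where $f_l\ge f_n>n$. Therefore $0\le f_l-f_n\le n^{-\eta}f_l^{1+\eta}$, and so $|b_l-b_n|\le Kn^{-\eta}S_l$. By \eqref{mono} for $b_n$, the difference $Z=X^l-X^n$ satisfies
\begin{equation*}
|Z_t|^2=2\int_0^t\la Z_s,b_l(X^l_s)-b_n(X^n_s)\ra\,ds\le2\int_0^t|Z_s|\,|b_l(X^l_s)-b_n(X^l_s)|\,ds .
\end{equation*}
Thus $\sup_{t\le T}|Z_t|\le Kn^{-\eta}\int_0^TS_l(X^l_s)\,ds$, and Lemma \ref{bound} yields
\begin{equation}\label{rate}
\E\sup_{t\le T}|X^l_t-X^n_t|\le K_T\,n^{-\eta},\qquad l\ge n.
\end{equation}
From now on $n$ runs through the powers of $2$, along which these bounds are summable. Almost surely, $X^n$ then converges locally uniformly to a continuous process $X$, which is adapted to the completed filtration of $X_0$ and $B$.

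If $u_n\to u$, then $f_n(u_n)$ tends to $1/u$ when $u>0$ and to $+\infty$ when $u\le0$. So Fatou's lemma and Lemma \ref{bound} show that, almost surely, $X_t\in C$ for almost every $t$. By continuity, $X_t\in\overline C$ for all $t$. It also follows that $b_n(X^n_t)\to b(X_t)$ almost everywhere on $[0,T]\times\Omega$. Since $|b_n|^{1+\eta}\le KS_n$, this sequence is bounded in $L^{1+\eta}(dt\otimes d\p)$, hence uniformly integrable. Therefore $b(X)$ is integrable on $[0,T]\times\Omega$ and
\begin{equation*}
\E\int_0^T|b_n(X^n_t)-b(X_t)|\,dt\longrightarrow0 .
\end{equation*}
Letting $n\to\infty$ in \eqref{DEn} gives \eqref{DE}. $\hfill\blacksquare$

\begin{note}
1/ Theorem 1 of \cite{Dem} is the case where $R$ is reduced, $k$ is $W$-invariant and $X_0\in C$. None of these assumptions was used. For bounded $X_0\in\overline C$, the proof also gives
\begin{equation*}
\E\int_0^T\frac{dt}{\la\alpha,X_t\ra^{1+\eta}}<\infty\quad(\alpha\in R_+),\qquad
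\E\sup_{t\le T}|X_t-X^n_t|\le K_T\,n^{-\eta}.
\end{equation*}
We have not tried to optimize $\eta$.

2/ We required $X_t\in C$ for almost every $t$ only so that the drift makes sense. Assigning a value to the drift on $\partial C$ creates no new solution. Indeed, $\la\alpha,X\ra$ would still be a continuous semimartingale with bracket $|\alpha|^2t$, and such a process spends no time at $0$ (\cite{RY}, Ch.~VI).

3/ Let $R$ be reduced and $k$ be $W$-invariant. By It\^o's formula, $X$ solves the martingale problem for $\mathscr{L}$ on $W$-invariant Schwartz functions. This problem characterizes the radial Dunkl process as it is defined in Dunkl theory \cite[Section 3.2]{Sch}, so $X$ is that process.
\end{note}

\section{The Weyl alcove}
Suppose now that $R$, reduced or not, is \emph{crystallographic}: $2\la\alpha,\beta\ra/|\beta|^2\in\mathbb{Z}$ for all $\alpha,\beta\in R$. Up to the factor $\pi$, its principal alcove is
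\begin{equation*}
A=\{x\in V:\ 0<\la\alpha,x\ra<\pi\ \text{ for all }\alpha\in R_+\}.
\end{equation*}
In \cite[Section 6]{Dem}, beta-Jacobi processes are reduced to the equation below with $R=BC_m$ or $R=C_m$. Solutions are defined as before, with $A$ in place of $C$.

\begin{teo}
If $k(\alpha)>0$ for every $\alpha\in R_+$, then the conclusions of Theorem \ref{main} hold for
\begin{equation*}
dX_t=dB_t+\sum_{\alpha\in R_+}k(\alpha)\cot(\la\alpha,X_t\ra)\,\alpha\,dt,\qquad X_0\in\overline A.
\end{equation*}
\end{teo}

\noindent{\it Proof}: Uniqueness follows as before, since $\cot$ decreases on $(0,\pi)$. For $\alpha\in R_+$, put
\begin{equation*}
u_\alpha=\la\alpha,x\ra,\qquad u_{-\alpha}=\pi-\la\alpha,x\ra,\qquad k(-\alpha)=k(\alpha).
\end{equation*}
Then $\nabla u_\alpha=\alpha$ for all $\alpha\in R$, and $A$ is the set where all the $u_\alpha$ are positive. Write $\cot u=1/u-1/(\pi-u)+r(u)$. Since $r'(u)=-\sum_{j\in\mathbb{Z}\setminus\{0,1\}}(u-j\pi)^{-2}$, the function $r$ is smooth on $[0,\pi]$, where it decreases from $1/\pi$ to $-1/\pi$. Extend it continuously to $\re$ by constants, and set
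\begin{equation*}
b_n=\sum_{\alpha\in R}k(\alpha)f_n(u_\alpha)\,\alpha+\rho,\qquad \rho=\sum_{\alpha\in R_+}k(\alpha)r(u_\alpha)\,\alpha .
\end{equation*}
The field $\rho$ is bounded, and $b_n$ is Lipschitz and satisfies \eqref{mono} on $V$. Moreover $\la x,b_n(x)\ra\le3\gamma$, by \eqref{fn} and the inequalities $\la\alpha,x\ra\le u_\alpha$ and $ur(u)\le1$. Take $\eta=\kappa/(8\gamma+1)$, $g=f_n^\eta$ and
\begin{equation*}
\Psi_n=\sum_{\alpha\in R}\int_0^{u_\alpha}g(u)\,du,\qquad S_n=\sum_{\alpha\in R}|\alpha|^2f_n(u_\alpha)^{1+\eta}.
\end{equation*}

Fix $\beta\in R$ and let $N=\{\alpha\in R\setminus\{-\beta\}:\la\alpha,\beta\ra<0\}$. For $\alpha\in N$, the function $u_\alpha+c_\alpha u_\beta-u_{\sigma_\beta(\alpha)}$ has zero gradient. Its constant value lies in $\pi\mathbb{Z}$, because $c_\alpha$ is an integer, and exceeds $-\pi$, as one sees at a point of $A$. So this value is nonnegative, and $g(u_{\sigma_\beta(\alpha)})\ge g(u_\alpha+c_\alpha u_\beta)$ on $V$. The matching in Lemma \ref{key} therefore gives
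\begin{equation*}
\la\beta,\nabla\Psi_n\ra\ge|\beta|^2\big[g(u_\beta)-g(u_{-\beta})\big]-2\eta\,u_\beta^+S_n .
\end{equation*}
Multiplying by $k(\beta)f_n(u_\beta)$, summing over $\beta\in R$ and using $\Delta\Psi_n\geq-\eta S_n$, we find
\begin{equation*}
\mathscr{L}_n\Psi_n\ge\frac\kappa2S_n-\sum_{\beta\in R}k(\beta)|\beta|^2f_n(u_\beta)g(u_{-\beta})-|\rho|\,|\nabla\Psi_n| .
\end{equation*}
As $u_\beta+u_{-\beta}=\pi$, one of the two numbers $f_n(u_{\pm\beta})$ is less than $1$. Since also $g\le1+f_n$, the subtracted terms total at most $K(1+\sum_{\alpha\in R}f_n(u_\alpha))$. By Young's inequality,
\begin{equation*}
\mathscr{L}_n\Psi_n\ge\frac\kappa4S_n-K .
\end{equation*}
We still have $\Psi_n\ge0$ on $\overline A$ and $\Psi_n(x)\le|x|^2+K$ on $V$, so Lemma \ref{bound} holds with the same proof. Finally, $\rho$ is continuous and cancels in $b_l-b_n$. Hence \eqref{rate} and the passage to the limit carry over with $A$ in place of $C$. $\hfill\blacksquare$

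\end{document}
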